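# Optimal quantum bidding with many replies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shared entanglement lets two partners get more out of a short classical message. It is known to help in a Bridge auction with two yes-no questions and room for a one-bit reply. For longer answers and replies, the best possible performance has remained unknown. We show here that with two $d$-valued answers and one $d$-valued reply, no entanglement-assisted protocol succeeds with probability above $\frac12(1+1/\sqrt d)$. We attain this value whenever a real Hadamard matrix of order $d$ exists, and we obtain the exact optimum for every bias between the two questions as well. The bound is asymptotically sharp for all $d$, but is not attained for $d=3$. The case $d=2^n$ proves the conjecture of Sikora, Chailloux and Kerenidis on the quantum value of the $\mathrm{CHSH}_n$ game. The gain over classical bidding is largest for four replies, where it equals $1/8$ and two entangled pairs suffice.

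## I. Introduction

Entanglement carries no message, yet it helps in communication complexity problems (CCPs) [1]. Muhammad *et al.* [2] found such a problem in Bridge. Alice holds two bits, Bob wants one of them, and she may send a single bit. They used an entanglement-assisted random access code [3] based on a biased Clauser-Horne-Shimony-Holt (CHSH) game [4], and obtained the success probability

$$\tfrac12\Big(1+\sqrt2\sqrt{q^2+(1-q)^2}\sqrt{p^2+(1-p)^2}\Big).\tag{1}$$

Here $q$ is the probability that Bob wants the first bit and $p$ is the probability that the bits are equal.

Much less is known when the bits are replaced by $d$-valued symbols, even for uniform inputs. If Alice sends a $d$-level *quantum* system and no entanglement is shared, the optimum is $\frac12(1+1/\sqrt d)$ [5]. Tavakoli *et al.* [6] studied entanglement-assisted codes based on addition modulo $d$ and found numerically that they fall short of this for $d=3,4,5$. For $d=4$ they reached $0.7405$, with an upper bound of $0.7441$ for that class of codes. Information causality gives the bound $1/d+(d-1)/(d\sqrt2)$ and somewhat stronger numerical ones, such as $0.7718$ for $d=4$ [7]. A general bound must also cover adaptive protocols, in which Bob's measurement depends on the message, since these can be strictly stronger [8].

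For $d=2^n$ the underlying nonlocal game is called $\mathrm{CHSH}_n$. Sikora, Chailloux and Kerenidis [9] conjectured that its quantum value is $\frac12(1+2^{-n/2})$, and placed it between the classical value and $\frac12+2^{-(n+1)/2}$. The best analytic upper bound we know of is due to Weng *et al.* [10], and it exceeds the conjectured value for every $n$.

We prove an upper bound for all protocols, all $d$ and all $q$. We match it exactly whenever $d$ is the order of a real Hadamard matrix. This includes all powers of two and, conjecturally, all multiples of four. In particular, both directions of the conjecture of [9] follow, and for these $d$ a classical message assisted by entanglement is exactly as good as a quantum one. We also extend (1) to $2^n$ replies.

## II. Bridge

Every bid must be higher than the previous one. A question asked during the auction therefore leaves only a certain number $d$ of replies that do not pass the last safe contract. In the example of [2], West asks with 4NT, diamonds are trumps, and East may answer 5♣ or 5♦, so $d=2$. With hearts as trumps there are three safe replies, and with spades there are four. Earlier questions leave more room. After 2♦ there are eight bids up to 3NT, and after 2♣ there are twelve up to 4♥.

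With $d$ replies East can report one $d$-valued feature of her hand, such as a count of key cards or the length of a suit. As in [2], we suppose that West needs one of two such features and that his question does not reveal which. Nothing else about the game is used below, and we make no estimates of actual card statistics.

## III. Bridge as communication complexity problem

Alice (East) holds $a_0,a_1\in\{0,\dots,d-1\}$, where $d\ge2$. They are uniform and independent unless we say otherwise. Bob (West) holds an independent bit $b$, which equals $0$ with probability $q$. Alice sends $m\in\{0,\dots,d-1\}$ and Bob makes a guess $R$. The figure of merit is

$$I=qI_0+(1-q)I_1,\qquad I_b=\Pr(R=a_b\,|\,b).\tag{2}$$

Classically it suffices to consider deterministic strategies. Let $q\ge\frac12$, the other case being symmetric. Each message fixes a pair of guesses, so both guesses can be right for at most $d$ of the $d^2$ inputs. Any other input scores at most $q$. Sending $a_0$ meets this bound, so

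$$I_C=q+\frac{1-q}{d}.\tag{3}$$

For $q=\frac12$ this is the known classical value [5]. We write $I_Q$ for the supremum of $I$ over all entanglement-assisted protocols.

## IV. Quantum Bridge

In the most general protocol the partners share a state $\psi$ of any dimension. On input $(a_0,a_1)=(j,k)$ Alice measures $\{M^{jk}_m\}_m$ and sends the outcome. Bob then measures $\{P^m_j\}_j$ if $b=0$ and $\{Q^m_k\}_k$ if $b=1$. By purification and Naimark dilation, we take $\psi$ pure and all measurements projective. Then

$$I_0=\frac1{d^2}\sum_{j,k,m}\langle\psi|M^{jk}_mP^m_j|\psi\rangle,\qquad I_1=\frac1{d^2}\sum_{j,k,m}\langle\psi|M^{jk}_mQ^m_k|\psi\rangle .$$

We shall use only that Alice's projectors commute with Bob's.

### The upper bound

Define angles in $[0,\pi/2]$ by

$$I_0=\cos^2\alpha,\qquad I_1=\cos^2\beta,\qquad 1/d=\cos^2\theta,$$

and put $s_0=\sin\alpha\cos\alpha$, $s_1=\sin\beta\cos\beta$ and $s=\sin\theta\cos\theta$.

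Consider families of vectors indexed by $(j,k,m)$, with the inner product $\langle f,g\rangle=d^{-2}\sum_{j,k,m}\langle f_{jkm}|g_{jkm}\rangle$. Let $M,P,Q$ be the projectors that act on the component $(j,k,m)$ as $M^{jk}_m,P^m_j,Q^m_k$. Introduce the three families

$$\xi=(M^{jk}_m\psi),\qquad u=(P^m_j\psi),\qquad w=(P^m_jQ^m_k\psi).$$

The measurements are complete and there are $d$ messages, so

$$\|\xi\|=\|u\|=1,\qquad \|w\|^2=\langle u,w\rangle=1/d.\tag{4}$$

We bound the number

$$z=\mathrm{Re}\langle P\xi,Q\xi\rangle=\mathrm{Re}\langle Mu,w\rangle$$

from both sides. The two expressions agree because $M$ commutes with $P$ and $Q$.

Since $\langle\xi,P\xi\rangle=I_0$ and $\langle\xi,Q\xi\rangle=I_1$, the vectors $\xi_0=(P-I_0)\xi$ and $\xi_1=(Q-I_1)\xi$ are orthogonal to $\xi$ and have norms $s_0$ and $s_1$. The Cauchy-Schwarz inequality gives

$$z=I_0I_1+\mathrm{Re}\langle\xi_0,\xi_1\rangle\ \ge\ I_0I_1-s_0s_1=\cos\alpha\cos\beta\cos(\alpha+\beta).\tag{5}$$

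Next, $\langle u,Mu\rangle=I_0$, so $u'=(M-I_0)u$ is orthogonal to $u$ and has norm $s_0$. By (4), $w'=w-u/d$ is orthogonal to $u$ and has norm $s$. Hence

$$z=I_0/d+\mathrm{Re}\langle u',w'\rangle\ \le\ I_0/d+s_0s=\cos\alpha\cos(\theta-\alpha)\cos\theta.\tag{6}$$

Suppose that $\alpha+\beta<\theta$. Then $\cos\alpha>0$, $\cos\beta>\cos(\theta-\alpha)>0$ and $\cos(\alpha+\beta)>\cos\theta>0$, so (5) contradicts (6). Thus *every entanglement-assisted protocol obeys*

$$\arccos\sqrt{I_0}+\arccos\sqrt{I_1}\ \ge\ \arccos\frac1{\sqrt d}.\tag{7}$$

This has the form of the Landau-Pollak uncertainty relation [11] for two unbiased bases, although nothing was assumed about Bob's measurements. The idea of applying his two measurements in sequence also underlies the bounds of [9,10]. Those use the probability that both succeed, which here is controlled by $\|w\|^2$. The additional input that makes (7) sharp is the overlap $\langle u,w\rangle$.

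The value $I$ decreases with $\alpha$ and $\beta$, so to maximize it under (7) we may set $\beta=\theta-\alpha$. Then

$$I=\tfrac12+\tfrac12\mathrm{Re}\big[e^{-2i\alpha}\big(q+(1-q)e^{2i\theta}\big)\big].$$

The maximum is at $2\alpha=\arg(q+(1-q)e^{2i\theta})\in[0,2\theta]$ and equals $\lambda(\cos^2\theta)$, where

$$\lambda(y)=\tfrac12\Big(1+\sqrt{(2q-1)^2+4q(1-q)y}\Big).$$

Therefore, for all $d$ and $q$,

$$I_Q\le\lambda(1/d)=\tfrac12\Big(1+\sqrt{1-4q(1-q)(1-1/d)}\Big).\tag{8}$$

### A sufficient condition for equality

As noted in [6], the difficulty in reaching such a value is that the states which Alice prepares for different messages must fit into one measurement. The following condition ensures that they do.

Let Bob's space be $\mathbb C^d\otimes K$, with $K$ finite-dimensional, and let $\psi$ be maximally entangled. Fix Alice's input. Suppose that, given $m$, the projectors onto Bob's two correct answers are $V_mV_m^\dagger$ and $W_mW_m^\dagger$, where the maps $V_m,W_m:K\to\mathbb C^d\otimes K$ satisfy

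$$V_m^\dagger V_{m'}=W_m^\dagger W_{m'}=\delta_{mm'},\qquad V_m^\dagger W_m=\cos\vartheta,\qquad V_m^\dagger W_{m'}+W_m^\dagger V_{m'}=0\quad(m\ne m')\tag{9}$$

for some $\vartheta\in[0,\pi/2]$. For $0\le\phi\le\vartheta$ put

$$E_m=\frac{\sin(\vartheta-\phi)\,V_m+\sin\phi\,W_m}{\sin\vartheta},$$

with $E_m=V_m$ if $\vartheta=0$. Expanding and using (9) gives

$$E_m^\dagger E_{m'}=\delta_{mm'},\qquad V_m^\dagger E_m=\cos\phi,\qquad W_m^\dagger E_m=\cos(\vartheta-\phi).$$

The $d$ projectors $E_mE_m^\dagger$ are orthogonal and have rank $\dim K$, so they sum to the identity. Let Alice measure their transposes. On the maximally entangled state $\langle X^T\otimes Y\rangle=\mathrm{Tr}(XY)/(d\dim K)$, so Bob answers the two questions correctly with probabilities

$$\cos^2\phi\qquad\text{and}\qquad\cos^2(\vartheta-\phi).\tag{10}$$

The best $\phi$ gives $\lambda(\cos^2\vartheta)$. If (9) holds with $\vartheta=\theta$ for all inputs, then (8) and every point of equality in (7) are attained.

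To satisfy (9) we use anticommuting observables, as in Tsirelson's work [12]. Let $\gamma_1,\dots,\gamma_{d-1}$ be anticommuting Hermitian unitaries on a space $K$ of dimension $2^{\lfloor(d-1)/2\rfloor}$. Put $e_0=1$ and $e_t=i\gamma_t$ for $t\geq1$. Then

$$e_te_{t'}^\dagger+e_{t'}e_t^\dagger=e_t^\dagger e_{t'}+e_{t'}^\dagger e_t=2\delta_{tt'}.\tag{11}$$

For uniform inputs, the measurements that we give Bob are mutually unbiased in the sense of [13].

### The protocol for $2^n$ replies

Let $d=2^n$ and regard all symbols as $n$-bit strings, with $\oplus$ denoting bitwise addition. Choose weights $c_t\ge0$ with $\sum_tc_t^2=1$ and define

$$X_j=|j\rangle\otimes1,\qquad Y_k=\sum_tc_t\,|k\oplus t\rangle\otimes e_t .$$

We have $Y_k^\dagger Y_{k'}=\sum_tc_tc_{t'}e_t^\dagger e_{t'}$, where $t'=t\oplus k\oplus k'$. For $k\ne k'$ the terms $t$ and $t'$ cancel by (11). Hence $Y_k^\dagger Y_{k'}=\delta_{kk'}$, and both $\{X_BX_B^\dagger\}_B$ and $\{Y_BY_B^\dagger\}_B$ are projective measurements. Bob performs the first if $b=0$ and the second if $b=1$.

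The classical part of the protocol has the same form as in [2]. Alice uses the setting $a=a_0\oplus a_1$, obtains an outcome $A$ and sends $m=A\oplus a_0$. Bob guesses $R=B\oplus m$. He is right exactly when $A\oplus B=ba$, where $ba$ is the zero string for $b=0$ and $a$ for $b=1$.

Label Alice's outcomes by $A$ instead of $m$ and take

$$V_A=X_A,\qquad W_A=Y_{A\oplus a}\,e_a^\dagger .$$

With $t=A\oplus A'\oplus a$ we find

$$V_A^\dagger W_{A'}=c_t\,e_te_a^\dagger,\qquad W_A^\dagger V_{A'}=c_t\,e_ae_t^\dagger .$$

For $A=A'$ both equal $c_a$. For $A\neq A'$ we have $t\ne a$, and their sum vanishes by (11). So (9) holds with $\cos\vartheta=c_a$. The choice $c_t=1/\sqrt d$ gives $I_Q=\lambda(1/d)$.

The condition $A\oplus B=ba$, with uniform $a\in\{0,1\}^n$ and $b\in\{0,1\}$ and no communication, defines the $\mathrm{CHSH}_n$ game [9]. The measurements above are a strategy for it. Conversely, the same encoding and decoding turn any strategy for the game into a protocol, which must obey (8). Thus *the quantum value of the game is*

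$$\omega^*(\mathrm{CHSH}_n)=\tfrac12\big(1+2^{-n/2}\big)\qquad\text{for all }n,\tag{12}$$

*as conjectured in* [9]. The table compares this with the earlier bounds.

| $n$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| Classical value | 0.625 | 0.563 | 0.531 | 0.516 |
| Upper bound of [9] | 0.854 | 0.750 | 0.677 | 0.625 |
| Upper bound of [10] | 0.783 | 0.710 | 0.654 | 0.613 |
| Exact value (12) | 0.750 | 0.677 | 0.625 | 0.588 |

Equation (12) has two cryptographic consequences. Theorem 3 of [9] states that oblivious transfer of $n$-bit strings, hiding the receiver's choice and the XOR of the strings, is possible with a given correctness exactly when $\mathrm{CHSH}_n$ can be won with that probability. So (12) is the optimal correctness. Also, the one-round relativistic bit commitment analysed in [10] accepts the opening of $b$ exactly when $A\oplus B=ba$. Its sum-binding error, the maximum of $I_0+I_1-1$ over entangled provers, is therefore exactly $2^{-n/2}$.

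The weights allow us to treat biased hands. If $a_0\oplus a_1$ has the distribution $(p_a)$, the protocol with $c_a^2=y_a$ reaches

$$J=\max\Big\{\sum_ap_a\lambda(y_a):\ y_a\ge0,\ \sum_ay_a=1\Big\}.\tag{13}$$

Let $0<q<1$ and $\epsilon=2q-1$. The numbers $r_a=2\lambda(y_a)-1$ range over all solutions of $r_a\ge|\epsilon|$ and $\sum_ar_a^2=1+(d-1)\epsilon^2$. By the Cauchy-Schwarz inequality, $r_a\propto p_a$ is optimal whenever it is allowed. Thus

$$J=\tfrac12\Big(1+\sqrt{1+(d-1)\epsilon^2}\,\sqrt{\textstyle\sum_ap_a^2}\Big),\tag{14}$$

provided that $(1+(d-1)\epsilon^2)\min_ap_a^2\ge\epsilon^2\sum_ap_a^2$. For $d=2$ this is exactly (1). The optimality of $J$ is discussed in the second appendix.

### Other numbers of replies

Let $(h_{jt})$ be a real Hadamard matrix of order $d$, that is, a matrix with entries $\pm1$ and orthogonal rows. Now Bob waits for the message and uses

$$X^m_j=\frac1{\sqrt d}\sum_th_{mt}h_{jt}\,|t\rangle\otimes1,\qquad Y^m_k=\frac1{\sqrt d}\sum_th_{mt}h_{kt}\,|t\rangle\otimes e_t,$$

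with $P^m_j=X^m_jX^{m\dagger}_j$ and $Q^m_k=Y^m_kY^{m\dagger}_k$. Unbiased measurements built from Hadamard matrices and Clifford algebras were introduced by Designolle and Farkas [14] in a study of incompatibility. Here we add the dependence on $m$ in order to obtain (9).

Orthogonality of the rows gives $X^{m\dagger}_jX^m_{j'}=\delta_{jj'}$ and $X^{m\dagger}_jX^{m'}_j=\delta_{mm'}$, and likewise for $Y$. In particular, Bob's measurements are complete and projective.

Fix the input $(j,k)$. Let $v_{mm'}\in\mathbb R^d$ be the unit vector with components $h_{mt}h_{m't}h_{jt}h_{kt}/\sqrt d$. The vector $v=v_{mm}$ does not depend on $m$, and $v_{mm'}\cdot v=\delta_{mm'}$. Write $e(v)=\sum_tv_te_t$, which is unitary by (11), and take $V_m=X^m_j$ and $W_m=Y^m_k\,e(v)^\dagger$. Then

$$V_m^\dagger W_{m'}=\frac{e(v_{mm'})e(v)^\dagger}{\sqrt d},\qquad W_m^\dagger V_{m'}=\frac{e(v)e(v_{mm'})^\dagger}{\sqrt d}.$$

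For $m=m'$ both equal $1/\sqrt d$. Otherwise their sum is $2v_{mm'}\cdot v/\sqrt d=0$ by (11). So (9) holds with $\vartheta=\theta$. Thus, *whenever a real Hadamard matrix of order $d$ exists,*

$$I_Q=\tfrac12\Big(1+\sqrt{1-4q(1-q)(1-1/d)}\Big)\qquad\text{for all }q.\tag{15}$$

The success probability is the same for all inputs of Alice, so (15) is also the optimum for her worst-case input.

For arbitrary $d$, let $d'\le d$ be the largest Hadamard order and assume $q\ge\frac12$. Alice proceeds as follows.

- If $a_0,a_1<d'$, she runs the protocol of size $d'$.
- If $a_0<d'\le a_1$, she runs it with a dummy second symbol and $\phi=0$.
- If $a_0\ge d'$, she sends $m=a_0$, a message that the smaller protocol never uses.

In the last two cases Bob can recover $a_0$ with certainty. Since $\lambda(1/d')\geq\lambda(1/d)$, we obtain

$$(d'/d)^2\,\big(\lambda(1/d)-q\big)\ \le\ I_Q-q\ \le\ \lambda(1/d)-q .$$

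The number $2(\ell+1)$ is a Hadamard order for every odd prime $\ell$ [15], and $[x-x^{0.525},x]$ contains a prime for all large $x$ [16]. Hence $d-d'=O(d^{0.525})$. For $q=\frac12$ this gives, *for all $d$,*

$$I_Q=\frac12+\frac1{2\sqrt d}-O(d^{-0.975}).\tag{16}$$

Some condition on $d$ is needed for exact equality. In the first appendix we prove that (8) is strict for $d=3$ and $0<q<1$.

## V. Realization with two entangled pairs

Let us find where entanglement helps most for uniform hands. By (3) and (8), the gain $I_Q-I_C$ is at most $\lambda(1/d)-I_C$. This is a convex function of $|2q-1|$ which vanishes at $1$, so it is largest at $q=\frac12$. There it equals $\frac12(d^{-1/2}-d^{-1})$, which is at most $\frac18$, with equality only for $d=4$. By (15) the gain $\frac18$ is attained. With one bit the largest gain is $(\sqrt2-1)/4\approx0.104$.

The case $d=4$, which corresponds to 4NT with spades as trumps, needs no auxiliary space $K$. For two-bit strings define the bilinear form

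$$F(j,k)=j_1k_1\oplus j_2k_2\oplus j_1k_2,$$

which satisfies $F(v,v)=1$ for all $v\ne0$. Bob's two bases are $|j\rangle$ and $|f_k\rangle=\frac12\sum_j(-1)^{F(j,k)}|j\rangle$. For $b=0$ he measures $\sigma_z$ on both qubits. For $b=1$ he measures $\sigma_x$ on both, obtains bits $o_1,o_2$ and sets $B=(o_1\oplus o_2,o_2)$.

Take $V_A=|A\rangle$ and $W_A=(-1)^{F(A,A\oplus a)}|f_{A\oplus a}\rangle$. With $v=A\oplus A'$,

$$V_A^\dagger W_{A'}=\tfrac12(-1)^{F(v,A'\oplus a)},\qquad W_A^\dagger V_{A'}=\tfrac12(-1)^{F(v,A\oplus a)}.$$

Both equal $\frac12$ for $v=0$, and otherwise their ratio is $(-1)^{F(v,v)}=-1$. So (9) holds with $\vartheta=\pi/3$.

For $q=\frac12$ the partners therefore share two copies of $(|00\rangle+|11\rangle)/\sqrt2$, and Alice measures in the real basis

$$\frac{|A\rangle+(-1)^{F(A,A\oplus a)}|f_{A\oplus a}\rangle}{\sqrt3},\qquad A\in\{0,1\}^2 .$$

They succeed with probability $3/4$, against $5/8$ classically. This exceeds the bound $0.7441$ of [6], which applies only to codes based on addition modulo $4$. The scheme is a proposal, and we report no experiment.

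## VI. Conclusion

We have found the optimal entanglement-assisted bidding protocol for two questions whenever the number of replies is a Hadamard order, and an asymptotically optimal one for any number of replies. The upper bound covers adaptive protocols and unlimited entanglement, and it settles the quantum value of $\mathrm{CHSH}_n$.

Two problems remain open. We do not know the exact value when $d$ is not a Hadamard order, including $d=3$. For biased hands and $d>2$, we do not know whether states that are not maximally entangled can beat (13).

## Appendix: Three replies

Let $d=3$ and $0<q<1$, and suppose that $I_Q=\lambda(1/3)$. Each protocol defines a state on the universal $C^*$-algebra generated by the projective measurements, with Alice's commuting with Bob's. The state space is weak-$*$ compact, so some state attains $\lambda(1/3)$. Its Gelfand-Naimark-Segal representation gives a vector $\psi$ and projectors to which Sec. IV applies.

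Equality in (8) forces $\alpha+\beta=\theta$ with $\alpha,\beta>0$. Then (5) and (6) are both equalities, so $u'/s_0=w'/s$ and $\xi_0/s_0=-\xi_1/s_1$. The same holds with the two questions exchanged. In each component $(j,k,m)$, with indices suppressed, this reads

$$\frac{(M-I_0)P\psi}{s_0}=\frac{P(Q-1/d)\psi}{s},\qquad\frac{(M-I_1)Q\psi}{s_1}=\frac{Q(P-1/d)\psi}{s},$$

$$\frac{(P-I_0)M\psi}{s_0}+\frac{(Q-I_1)M\psi}{s_1}=0 .$$

Add the first two equations and subtract the third. With $g_b=I_b/s_b>0$ we get

$$\big[(g_0+g_1)M-g_0P-g_1Q\big]\psi=\frac1s\Big[PQ+QP-\frac{P+Q}d\Big]\psi .\tag{17}$$

Summing over $k$ gives

$$(g_0+g_1)\Big(\sum_kM^{jk}_m-1\Big)\psi=\Big(dg_0+\frac1s\Big)\Big(P^m_j-\frac1d\Big)\psi,\tag{18}$$

and summing over $j$ gives the analogous equation for $Q^m_k$. Now sum (18), its analogue, and then (17) over $m$. This shows that the relations

$$\sum_mP^m_j=\sum_mQ^m_k=1,\qquad\sum_m\big(P^m_jQ^m_k+Q^m_kP^m_j\big)=\frac23\tag{19}$$

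hold when applied to $\psi$.

Let $\mathcal H_0$ be the closure of Alice's algebra applied to $\psi$. By (18), its analogue and commutation, $\mathcal H_0$ is invariant under Bob's projectors. Any operator of Bob that annihilates $\psi$ annihilates $\mathcal H_0$. So we may restrict to $\mathcal H_0$ and read (19) as operator identities.

The $3\times3$ array $(P^m_j)$ now consists of projectors whose rows and columns sum to $1$. Its entries commute, as observed by Wang [17]. Indeed, distinct entries in one row or column are orthogonal, so

$$P^0_0P^1_1P^0_1=0,\qquad P^0_0P^1_1P^0_2=P^0_0(1-P^1_0-P^1_2)P^0_2=0 .$$

Hence $P^0_0P^1_1=P^0_0P^1_1P^0_0$ is Hermitian, and the other pairs follow by relabelling. The joint spectral projectors $\Pi_\pi$ of the array are therefore labelled by permutations $\pi\in S_3$, with $P^m_j\Pi_\pi=\delta_{m,\pi(j)}\Pi_\pi$.

Fix $k,\pi,\pi'$ and put $N_m=\Pi_\pi(Q^m_k-\frac13)\Pi_{\pi'}$. Multiplying the last relation in (19) by $\Pi_\pi$ on the left and $\Pi_{\pi'}$ on the right gives $N_{\pi(j)}=-N_{\pi'(j)}$ for all $j$. If $\pi$ and $\pi'$ have the same parity, then $(\pi'\pi^{-1})^3$ is the identity. Applying the relation three times gives $N_m=-N_m=0$.

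Thus $Q^m_k-\frac13$ anticommutes with the unitary $\sum_\pi\mathrm{sgn}(\pi)\Pi_\pi$, and its spectrum is symmetric about zero. But this spectrum is a nonempty subset of $\{-\frac13,\frac23\}$. The contradiction proves that $I_Q<\lambda(1/3)$.

## Appendix: Optimality for biased hands

### Maximally entangled states

Let $d=2^n$ and let $(a_0,a_1)$ have probability $p_{a_0\oplus a_1}/d$. We show that no protocol on a maximally entangled state, of any local dimension $N$, exceeds $J$. Adaptive and non-projective measurements are allowed.

By continuity we may assume $q\notin\{0,\frac12,1\}$, so that $\lambda$ is smooth, increasing and concave on $[0,1]$. Let $(y_a)$ attain (13). Then there is a multiplier $\nu$ such that $p_a\lambda'(y_a)\le\nu$, with equality when $y_a>0$. Put $\kappa_a=\lambda(y_a)-y_a\lambda'(y_a)$. Concavity gives $\lambda(y)\le\kappa_a+\lambda'(y_a)y$, and in particular $\kappa_a\ge\max\{q,1-q\}$.

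For all operators $0\le P,Q\le1$, with the subscript $+$ denoting the positive part,

$$\mathrm{Tr}\,\big(qP+(1-q)Q-\kappa_a\big)_+\le\lambda'(y_a)\,\mathrm{Tr}\,PQ .$$

The left side minus the right side is convex in each of $P$ and $Q$, so it suffices to check projectors. By Jordan's lemma they split into blocks of size one or two. On a two-dimensional block with $\mathrm{Tr}\,PQ=y$, the eigenvalues of $qP+(1-q)Q$ are $\lambda(y)$ and $1-\lambda(y)\le\kappa_a$. On a one-dimensional block the eigenvalue is $\lambda(1)$ if $P=Q=1$, and at most $\kappa_a$ otherwise. In each case the tangent bound gives the claim.

Writing $a=j\oplus k$, and using that Alice's effects lie between $0$ and $1$ and sum to $1$, we conclude that

$$I\le\sum_ap_a\kappa_a+\sum_{j,k,m}\frac{p_a\lambda'(y_a)}{dN}\mathrm{Tr}\,P^m_jQ^m_k\le\sum_ap_a\kappa_a+\nu=J .$$

### Two replies

For $d=2$ we can allow any state and any distribution of $(a_0,a_1)$ independent of $b$. Let $\mu_b$ be the mean of $(-1)^{a_b}$, and write the message as $\pm$. Let $Z_a$ be the average of $(-1)^{a_0}$ times Alice's message observable, conditioned on $a_0\oplus a_1=a$. If $O_{b,\pm}$ are Bob's observables, then

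$$2I_b-1=\tfrac12\sum_\pm\langle(\mu_b\pm S_b)\,O_{b,\pm}\rangle,\qquad S_b=p_0Z_0+(-1)^bp_1Z_1 .$$

The $Z_a$ are Hermitian contractions and enter linearly, so we may dilate them to Hermitian unitaries on Alice's side. Since $S_b$ commutes with $O_{b,\pm}$,

$$2I_b-1\le\tfrac12\big\langle|\mu_b+S_b|+|\mu_b-S_b|\big\rangle=\big\langle\max\{|\mu_b|,|S_b|\}\big\rangle .$$

Both $|S_b|$ are functions of the single operator $\frac12(Z_0Z_1+Z_1Z_0)$. At a point $\tau\in[-1,1]$ of its spectrum they take the values $L_b=|p_0z_0+(-1)^bp_1z_1|\le1$, where $z_0,z_1$ are planar unit vectors with $z_0\cdot z_1=\tau$. So for some $\tau$,

$$2I-1\le q\max\{|\mu_0|,L_0\}+(1-q)\max\{|\mu_1|,L_1\}.$$

If one of the maxima equals $|\mu_b|$, a classical protocol does at least as well: Alice sends $a_{1-b}$ and Bob guesses the likelier value of $a_b$. Otherwise, choose unit vectors $v_b$ along $p_0z_0+(-1)^bp_1z_1$. Then

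$$qL_0+(1-q)L_1=\sum_ap_a\,z_a\cdot\big(qv_0+(-1)^a(1-q)v_1\big)\le\sum_ap_a\big(2\lambda(y_a)-1\big)\le2J-1,$$

where $y_a=\frac12(1+(-1)^av_0\cdot v_1)$. The one-bit optimum is thus the larger of $J$ and the classical value for that distribution. In particular, if Bob's question is independent of Alice's hand, the value $0.8953$ reported in [2] cannot be improved with one bit.
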